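# A short proof of the convergence of the extreme eigenvalues of normalized sample covariance matrices when $p/n$ tends to zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf X_p$ be a $p\times n$ matrix of i.i.d. entries with mean zero, variance one and finite fourth moment. Chen and Pan proved that the largest eigenvalue of $(\mathbf X_p\mathbf X_p'-n\mathbf I_p)/(2\sqrt{np})$ converges to $1$ almost surely as $p\to\infty$ and $p/n\to0$. We give a short proof in which no graphs are counted. The moment estimate comes from the triangle inequality in a space of random vectors with polynomial coordinates. The same proof shows that the smallest eigenvalue converges to $-1$.

*Keywords:* extreme eigenvalues; Hoeffding decomposition; random matrices; sample covariance matrix

## 1. Introduction

Let $\mathbf X_p=(\mathbf s_1,\ldots,\mathbf s_n)=(X_{ij})_{p\times n}$ have i.i.d. real entries of mean zero and variance one, and put $\mathbf S=n^{-1}\mathbf X_p\mathbf X_p'$. When $p/n\to c\in(0,1)$, the spectrum of $\mathbf S$ is described by the Marčenko–Pastur law [11]. If the fourth moment is finite, the extreme eigenvalues converge almost surely to $(1\pm\sqrt c)^2$ (see [14] and [2]).

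When $p/n\to0$, these two limits merge, and the matrix to study is
$$
\mathbf A_p=\frac1{2\sqrt{np}}(\mathbf X_p\mathbf X_p'-n\mathbf I_p).
$$
Bai and Yin [1] proved the following. Suppose that $\mathbf X_p$ is the upper left corner of an infinite i.i.d. array with $EX_{11}^4<\infty$, and that $p\to\infty$ and $p/n\to0$. Then the empirical distribution of the eigenvalues of $\mathbf A_p$ converges weakly, almost surely, to the semicircle law with density $\frac2\pi\sqrt{1-x^2}$ on $[-1,1]$. Chen and Pan [6] then showed that $\lambda_{\max}(\mathbf A_p)\to1$ almost surely. Their proof expands a high trace moment over graphs, sorts the edges into several types and estimates a sixfold sum. In this paper we replace that enumeration by a short Hilbert space computation.

An almost sure statement requires the matrices for different $p$ to be related. As in the truncation step of [6], we use the following convention.

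**(N)** There is one i.i.d. sequence $Z_1,Z_2,\ldots$ such that, for each $p$, the entries of $\mathbf X_p$ are $Z_1,\ldots,Z_{np}$ in some nonrandom order.

This covers the upper left corners of an infinite array when $n(p)$ is nondecreasing. It also covers an arbitrary $n(p)$ when the rows are filled from a single sequence.

**Theorem 1.** *Assume* (N), *with $EX_{11}=0$, $EX_{11}^2=1$ and $EX_{11}^4<\infty$. If $n=n(p)$ and $p/n\to0$ as $p\to\infty$, then*
$$
\lambda_{\max}(\mathbf A_p)\to1\quad\text{and}\quad\lambda_{\min}(\mathbf A_p)\to-1\qquad\text{a.s.}
$$

The upper bound comes from a tail estimate, in which $\|\cdot\|$ is the spectral norm.

**Theorem 2.** *Let $p/n\to0$ as $p\to\infty$. Let $\mathbf X_p$ have i.i.d. entries, whose law may depend on $p$, with $EX_{11}=0$, $EX_{11}^2=1$ and $EX_{11}^4\le M$ for a constant $M$. For all $\epsilon,\ell>0$ there is $\delta>0$ such that*
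$$
P\Bigl(\|\mathbf A_p\|\ge1+\epsilon,\ \max_{i,j}|X_{ij}|\le\delta(np)^{1/4}\Bigr)=o(p^{-\ell}).
$$

In particular, if $|X_{ij}|\le\delta_p(np)^{1/4}$ with $\delta_p\to0$, then $P(\|\mathbf A_p\|\ge1+\epsilon)=o(p^{-\ell})$. This contains Theorem 2 of [6].

The statistical consequences in [6] follow as well. Write
$$
\bar{\mathbf s}=\frac1n\sum_{j=1}^n\mathbf s_j,\qquad \mathbf S_1=\mathbf S-\bar{\mathbf s}\bar{\mathbf s}',\qquad \mathbf A_{p1}=\frac12\sqrt{\frac np}\,(\mathbf S_1-\mathbf I_p).
$$

**Theorem 3.** *In the setting of Theorem 1, $\lambda_{\max}(\mathbf A_{p1})\to1$ and $\lambda_{\min}(\mathbf A_{p1})\to-1$ a.s.*

For a nonnegative definite $p\times p$ matrix $\Sigma$, the sample covariance matrix of the vectors $\Sigma^{1/2}\mathbf s_j$ is $\mathbf S_2=\Sigma^{1/2}\mathbf S_1\Sigma^{1/2}$.

**Theorem 4.** *In the setting of Theorem 1, $\|\mathbf S_2-\Sigma\|\le(2+o(1))\|\Sigma\|\sqrt{p/n}$ a.s.*

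**Remark 1.** Condition (N) is used only to obtain
$$
(np)^{-1/4}\max_{i,j}|X_{ij}|\to0\qquad\text{a.s.},\tag{1}
$$
and our proofs apply to any joint construction of the matrices that satisfies (1). Convergence in probability needs no such condition, since it depends only on the law of each $\mathbf X_p$. The almost sure statement does need one. The Appendix shows that it can fail for the corners of an infinite array when $n(p)$ oscillates.

**Remark 2.** The idea of bounding trace moments by letting a random matrix act on polynomials of low degree is due to earlier authors. Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [3] develop it for Gaussian matrices, and (5) below plays the role of their commutation argument. Heidary [8] uses an operator method of this kind for Gram matrices of sparse embeddings, with bounds up to constant factors. The point added here is the two-term splitting (6). It applies to a general entry distribution and keeps the sharp constant for entries nearly as large as $(np)^{1/4}$. Inequality (3) is the usual consequence of the Hoeffding–Efron–Stein decomposition [9, 7]. Separating a sparse set of large entries is also a known device; see, for example, [10]. Other alternatives to graph enumeration include moment comparison [4] and, for convergence in probability with $p$ proportional to $n$, rank one updates [5].

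## 2. Proof of Theorem 1

All limits are taken as $p\to\infty$ unless stated otherwise. We assume Theorem 2, which is proved in the next section.

For each $\delta>0$ we have $\sum_tP(|Z_t|>\delta t^{1/4})\le\delta^{-4}EZ_1^4<\infty$. Hence $Z_t/t^{1/4}\to0$ a.s. as $t\to\infty$, and (1) follows. Theorem 2 with $\ell=2$, together with (1) and the Borel–Cantelli lemma, gives
$$
\limsup\|\mathbf A_p\|\le1\qquad\text{a.s.}
$$

For the corners of an infinite array, the matching bounds are immediate from the semicircle law. The following argument gives them for any joint construction. Let $\nu_p$ be the number of eigenvalues of $\mathbf A_p$ above $1-\epsilon$. By [1], there is $c>0$ such that $E\nu_p\ge cp$ for large $p$. Changing the $i$th row of $\mathbf X_p$ does not affect the principal submatrix of $\mathbf A_p$ that omits the index $i$. By interlacing, it therefore changes $\nu_p$ by at most one.

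McDiarmid's inequality [12] states that such a function of $p$ independent rows satisfies $P(\nu_p\le E\nu_p-t)\le e^{-2t^2/p}$ for $t>0$. Thus $P(\nu_p=0)\le e^{-2c^2p}$, and $\liminf\lambda_{\max}(\mathbf A_p)\ge1-\epsilon$ a.s. The same reasoning applies to $-\mathbf A_p$. Letting $\epsilon\downarrow0$ along a sequence completes the proof. $\square$

## 3. Proof of Theorem 2

We first prove a moment bound for bounded entries, and then account for the few large entries.

**Lemma.** *Let $\mathbf Y=(Y_{ij})_{p\times m}$ have independent entries with $EY_{ij}=0$, $EY_{ij}^2=1$, $EY_{ij}^4\le M$ and $|Y_{ij}|\le K$. For an even integer $k\ge2$, put*
$$
\rho_m=2\sqrt{Mmk}+2K^2k,\qquad \Lambda_m=\rho_m+2\sqrt{(m+\rho_m)(p+k)}+p+k.
$$
*Then $E\operatorname{tr}(\mathbf Y\mathbf Y'-m\mathbf I_p)^k\le p\Lambda_m^k$. Consequently, by Markov's inequality,*
$$
P\bigl(\|\mathbf Y\mathbf Y'-m\mathbf I_p\|>t\Lambda_m\bigr)\le pt^{-k}\qquad(t>0).\tag{2}
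$$

**Proof.** We work in the space of square integrable functions of $\mathbf Y$, with $\langle u,v\rangle=Euv$ and norm $\|u\|_2$. For vectors of such functions, $\langle f,g\rangle=\sum_i\langle f_i,g_i\rangle$.

For a position $e=(i,j)$, let $P_e$ be the operator that integrates out $Y_e$, and let $Q_e=I-P_e$. These are orthogonal projections. We also write $Y_e$ for multiplication by $Y_e$. Operators attached to different positions commute. Since $P_eu$ is independent of $Y_e$,
$$
Q_eY_eP_e=Y_eP_e,\qquad \|Y_eP_eu\|_2=\|P_eu\|_2,\qquad \|Y_e^2P_eu\|_2\le\sqrt M\,\|u\|_2 .
$$

Let $\mathcal P_k$ be the finite-dimensional subspace of polynomials of degree at most $k$ in the entries. Then
$$
\sum_e\|Q_eu\|_2^2\le k\|u\|_2^2\qquad(u\in\mathcal P_k).\tag{3}
$$
Indeed, $u$ is the orthogonal sum of the terms $u_S=\prod_{e\in S}Q_e\prod_{e\notin S}P_e\,u$, where $S$ runs over sets of positions. The left side of (3) equals $\sum_S|S|\,\|u_S\|_2^2$. If $|S|>k$, each monomial of $u$ omits some $Y_e$ with $e\in S$ and is annihilated by that $Q_e$, so $u_S=0$.

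*Step 1: an almost orthogonal sum.* Take either $b_e=Q_eY_e$ for all $e$ and $\beta=K$, or $b_e=Y_eP_e$ for all $e$ and $\beta=1$. We claim that, for $f\in\mathcal P_k^p$,
$$
\biggl|\sum_j\Bigl\|\sum_ib_{ij}f_i\Bigr\|_2^2-\sum_{i,j}\|b_{ij}f_i\|_2^2\biggr|\le\beta^2k\|f\|_2^2.\tag{4}
$$
In both cases $b_e$ has norm at most $\beta$, and $b_e=Q_eb_e$. For $e\ne e'$, we may therefore move $Q_e$ and $Q_{e'}$ to the opposite sides of the inner product:
$$
\langle b_eu,b_{e'}v\rangle=\langle Q_{e'}b_eu,Q_eb_{e'}v\rangle=\langle b_eQ_{e'}u,b_{e'}Q_ev\rangle.\tag{5}
$$
Hence the left side of (4) is at most
$$
\beta^2\sum_j\sum_{i\ne l}\|Q_{lj}f_i\|_2\|Q_{ij}f_l\|_2\le\beta^2\sum_i\sum_{l,j}\|Q_{lj}f_i\|_2^2\le\beta^2k\|f\|_2^2,
$$
by $2xy\le x^2+y^2$ and (3). By symmetry, (4) also holds with the roles of rows and columns interchanged.

*Step 2: splitting $\mathbf Y'f$.* Fix $f\in\mathcal P_k^p$ with $\|f\|_2=1$, and write
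$$
\mathbf Y'f=g+h,\qquad g_j=\sum_iQ_{ij}Y_{ij}f_i,\qquad h_j=\sum_iP_{ij}Y_{ij}f_i.\tag{6}
$$
We show that $g$ has length close to $\sqrt m$ and that $h$ has length at most $\sqrt{p+k}$.

Consider $g$ first. Omitting the index $e$, we have $QYu=YPu+QYQu$, and so
$$
\|QYu\|_2^2-\|u\|_2^2=2\langle Y^2Pu,Qu\rangle+\|QYQu\|_2^2-\|Qu\|_2^2 .
$$
Since $K\ge1$, the absolute value of this is at most $2\sqrt M\|u\|_2\|Qu\|_2+K^2\|Qu\|_2^2$. Take $u=f_i$ and $e=(i,j)$. By (3) and the Cauchy–Schwarz inequality, $\sum_j\|Q_{ij}f_i\|_2\le\sqrt{mk}\,\|f_i\|_2$. Summing over $i$ and $j$ thus gives
$$
\Bigl|\sum_{i,j}\|Q_{ij}Y_{ij}f_i\|_2^2-m\Bigr|\le2\sqrt{Mmk}+K^2k .
$$
Together with (4) for $b_e=Q_eY_e$, this yields
$$
\bigl|\|g\|_2^2-m\bigr|\le\rho_m.\tag{7}
$$

Now consider $h$. The operator $P_eY_e$ replaces the factor $Y_e^a$ of a monomial by the constant $EY_e^{a+1}$, so $h\in\mathcal P_k^m$. Its adjoint is $Y_eP_e$. The transposed form of (4) for $b_e=Y_eP_e$ gives
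$$
\|h\|_2^2=\sum_i\Bigl\langle f_i,\sum_jY_{ij}P_{ij}h_j\Bigr\rangle
\le\Bigl(\sum_i\Bigl\|\sum_jY_{ij}P_{ij}h_j\Bigr\|_2^2\Bigr)^{1/2}\le\sqrt{p+k}\,\|h\|_2 .
$$
Thus $\|h\|_2\le\sqrt{p+k}$. With $\mathbf H=\mathbf Y\mathbf Y'-m\mathbf I_p$, we conclude from this and (7) that
$$
|\langle f,\mathbf Hf\rangle|=\bigl|\|g+h\|_2^2-m\bigr|\le\rho_m+2\|g\|_2\|h\|_2+\|h\|_2^2\le\Lambda_m.\tag{8}
$$

*Step 3: the trace.* Let $\Pi$ be the orthogonal projection onto $\mathcal P_k^p$. By (8), the symmetric operator $\Pi\mathbf H$ on $\mathcal P_k^p$ has norm at most $\Lambda_m$. If $\mathbf z\in\mathbb R^p$ is a nonrandom unit vector, then $\mathbf H^t\mathbf z$ has degree at most $2t$. Hence $\mathbf H^{k/2}\mathbf z=(\Pi\mathbf H)^{k/2}\mathbf z$, and
$$
E\,\mathbf z'\mathbf H^k\mathbf z=\|\mathbf H^{k/2}\mathbf z\|_2^2\le\Lambda_m^k .
$$
Summing over an orthonormal basis of $\mathbb R^p$ proves the lemma. $\square$

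We turn to Theorem 2 and write $\mathbf X=\mathbf X_p$. Set
$$
\tau=(np)^{1/4},\qquad T=\tau p^{-1/8},\qquad k=2\lceil\log^2p\rceil,\qquad d=\lceil2\ell+2\rceil,\qquad\delta=\frac{\sqrt\epsilon}{2d}.
$$
Note that $T^4=n\sqrt p$, $p=o(\tau^2)$ and $\tau^2=o(n)$. We take $p$ large, and all $O(\cdot)$ and $o(\cdot)$ bounds below are nonrandom.

Call the position $(i,j)$ *large* if $|X_{ij}|>T$. This has probability $q\le M/T^4$. Let $\mu$ and $\sigma^2$ be the mean and variance of $X_{11}$ conditioned on $|X_{11}|\le T$. Since $E|X_{11}|^rI(|X_{11}|>T)\le MT^{r-4}$ for $r=0,1,2$,
$$
\mu=O(T^{-3}),\qquad\sigma=1+O(T^{-2}).\tag{9}
$$
Form $\mathbf V$ from $\mathbf X$ by replacing each entry in a large position with a fresh independent sample from this conditional law. Given the set of large positions, the entries of $\mathbf V$ are i.i.d. with the conditional law. So $\mathbf V$ is independent of that set.

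Put $Y_{ij}=(V_{ij}-\mu)/\sigma$. By (9), the lemma applies to $\mathbf Y$, and to any fixed set of its columns, with $K=2T$ and with $2M$ in place of $M$. For $m\le n$ we have $\rho_m=O(\sqrt{nk}+T^2k)=o(\tau^2)$. Therefore
$$
\Lambda_n=(2+o(1))\tau^2,\qquad\max_{m\le dp}\Lambda_m=o(\tau^2).\tag{10}
$$

Let $J$ be the set of columns containing a large position. A subscript $J$ denotes the submatrix formed by these columns. Outside an event of probability $o(p^{-\ell})$, the following three statements hold.

(a) $\|\mathbf Y\mathbf Y'-n\mathbf I_p\|\le(2+\epsilon+o(1))\tau^2$. This follows from (2) with $t=1+\epsilon/2$ and (10), because $k/\log p\to\infty$.

(b) Every row and every column contains at most $d$ large positions. By the union bound, this fails with probability at most
$$
p(nq)^{d+1}+n(pq)^{d+1}\le2p\,(M/\sqrt p)^{d+1}=o(p^{-\ell}).
$$

(c) $\|\mathbf Y_J\|=o(\tau)$. To see this, condition on a set of large positions that satisfies (b), so that $m=|J|\le dp$. The law of $\mathbf Y$ is unchanged. By (2) and (10), $\|\mathbf Y_J\|^2\le m+2\Lambda_m=o(\tau^2)$, except with conditional probability at most $p2^{-k}$.

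Suppose now that (a), (b) and (c) hold and that $\max|X_{ij}|\le\delta\tau$. By (a), $\|\mathbf Y\|=O(\sqrt n)$, and then (9) gives
$$
\|\mathbf V-\mathbf Y\|\le|\mu|\sqrt{np}+|\sigma-1|\,\|\mathbf Y\|=O(n^{-1/4}p^{1/8}+p^{-1/4})=o(1).
$$
Hence $\|\mathbf V\mathbf V'-\mathbf Y\mathbf Y'\|=o(\sqrt n)=o(\tau^2)$ and, by (c), $\|\mathbf V_J\|=o(\tau)$.

By (b), every absolute row sum and column sum of $\mathbf X-\mathbf V$ is at most $d(\delta\tau+T)$. The same number therefore bounds $\|\mathbf X-\mathbf V\|$, and $\|\mathbf X_J\|\le(d\delta+o(1))\tau$. Since $\mathbf X$ and $\mathbf V$ agree outside the columns in $J$,
$$
\|\mathbf X\mathbf X'-\mathbf V\mathbf V'\|=\|\mathbf X_J\mathbf X_J'-\mathbf V_J\mathbf V_J'\|\le(d^2\delta^2+o(1))\tau^2 .
$$
Adding these estimates to (a), and using $d^2\delta^2=\epsilon/4$, we obtain
$$
\|\mathbf A_p\|=\frac{\|\mathbf X\mathbf X'-n\mathbf I_p\|}{2\tau^2}\le1+\frac{5\epsilon}8+o(1)<1+\epsilon
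$$
for large $p$. This proves Theorem 2. $\square$

## 4. Proof of Theorem 3

We have $\|\mathbf A_{p1}-\mathbf A_p\|=\frac12\sqrt{n/p}\;\bar{\mathbf s}'\bar{\mathbf s}$. By Theorem 1, it is enough to show that $\bar{\mathbf s}'\bar{\mathbf s}=O(p/n)$ a.s. Below, $C$ denotes constants that do not depend on $p$.

With $\tau=(np)^{1/4}$, put
$$
\hat X_{ij}=X_{ij}I(|X_{ij}|\le\tau),\qquad a=E\hat X_{11}=O(\tau^{-3}),\qquad w_i=\frac1n\Bigl(\sum_j(\hat X_{ij}-a)\Bigr)^2 .
$$
The $w_i$ are i.i.d. with $Ew_i\le1$. Rosenthal's inequality [13] states that independent centered variables satisfy
$$
E\Bigl(\sum_j\xi_j\Bigr)^8\le C\Bigl\{\Bigl(\sum_jE\xi_j^2\Bigr)^4+\sum_jE\xi_j^8\Bigr\}.
$$
It gives $Ew_i^4\le C(1+\tau^4/n^3)=O(1)$. Hence
$$
P\Bigl(\sum_iw_i>2p\Bigr)\le p^{-4}E\Bigl(\sum_i(w_i-Ew_i)\Bigr)^4\le Cp^{-2}.
$$
By the Borel–Cantelli lemma and (1), almost surely for all large $p$ we have $\sum_iw_i\le2p$ and $\hat X_{ij}=X_{ij}$ for all $i,j$. Then $\bar{\mathbf s}'\bar{\mathbf s}\le2pa^2+\frac2n\sum_iw_i=O(p/n)$. $\square$

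## 5. Proof of Theorem 4

Theorem 3 controls both ends of the spectrum, so $\|\mathbf A_{p1}\|\to1$ a.s. The result follows from
$$
\|\mathbf S_2-\Sigma\|\le\|\Sigma\|\,\|\mathbf S_1-\mathbf I_p\|=2\sqrt{p/n}\;\|\Sigma\|\,\|\mathbf A_{p1}\|.\qquad\square
$$

## Appendix: condition (N) cannot simply be dropped

This example is not used in the proofs above. Let $\mathbf X_p$ be the $p\times n(p)$ corner of an infinite i.i.d. array. For $r\ge1$, put $N_r=2^{3(r+1)^2}$. Set $n(p)=N_r/p$ if $p=2^s$ with $r^2<s\le(r+1)^2$, and $n(p)=p^2$ otherwise. Then $n(p)\ge p^2$ for all $p$.

Let $X_{11}$ be symmetric, with $P(|X_{11}|=3N_r^{1/4})=q_r=1/(r^2N_r)$ for $r\ge1$. Place the remaining mass at $\pm a$, where $a\in(0,1)$ is chosen so that $EX_{11}^2=1$. Then $EX_{11}^4\le1+81\sum_r r^{-2}<\infty$.

For $p=2^s$ as above and $p/2<i\le p$, consider the event
$$
E_i=\Bigl\{\sum_{j\le n}X_{ij}^2\ge n+4\sqrt{np}\Bigr\},\qquad n=n(p).
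$$
It implies $\lambda_{\max}(\mathbf A_p)\ge2$. These events involve distinct rows, so they are independent.

The event $E_i$ occurs if exactly one of the $n$ squares equals $9\sqrt{np}$ and the others sum to at least $n-5\sqrt{np}$. By Chebyshev's inequality,
$$
P(E_i)\ge nq_r\bigl(1-nq_r-O(1/p)\bigr)\ge nq_r/2
$$
for large $p$. Each $s$ thus contributes at least $1/(4r^2)$ to $\sum_iP(E_i)$, and there are $2r+1$ values of $s$ for each $r$. The sum diverges, and the second Borel–Cantelli lemma gives $\limsup\lambda_{\max}(\mathbf A_p)\ge2$ a.s.
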